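\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\K}[2]{[\,#1\mid #2\,]}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}
\title[$4$-connected graphs with no $K_{3,4}$ minor]{A short proof of the characterization of $4$-connected graphs with no $K_{3,4}$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof of Lo's structure theorem for $4$-connected graphs with no $K_{3,4}$ minor is given. The non-projective-planar case is reduced to the study of four disjoint paths between two copies of $K_4$, and every step can be checked by hand. The proof also shows that the original list lacks exactly one graph. This graph has nine vertices and is not toroidal.
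\end{abstract}

\maketitle

\section{Introduction}

The study of excluded minors begins with the theorem of Kuratowski and Wagner, by which planarity amounts to the absence of $K_5$ and $K_{3,3}$ minors. Wagner~\cite{Wagner} went on to describe exactly the graphs with no $K_5$ minor. Descriptions of the same precision have since been found for only a few excluded graphs, among them the cube~\cite{Maharry}, the octahedron~\cite{Ding}, the Wagner graph~\cite{MR} and $K_{2,4}$~\cite{EMOT}.

For $K_{3,4}$, the projective-planar case is due to Maharry and Slilaty~\cite{MS}. Lo~\cite{Lo26}, continuing~\cite{Lo25}, treated the non-projective-planar case. He obtained a structure theorem for the $4$-connected graphs in the class and used it to settle a conjecture of Kawarabayashi and Maharry~\cite{KM}.

The purpose of this paper is to give a short proof of that theorem, with one necessary correction. Let $M$ be the graph obtained from disjoint copies of $K_5$ and $K_4$ by adding four independent edges between them. Patch graphs and oloidal graphs are recalled in Sections~\ref{sec:pp} and~\ref{sec:olo}.

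\begin{theorem}\label{thm:main}
The $4$-connected graphs with no $K_{3,4}$ minor are precisely the following:
\begin{itemize}
\item the $4$-connected planar graphs;
\item the $4$-connected non-planar subgraphs of reduced patch graphs;
\item the graph $K_6$;
\item the oloidal graphs;
\item the graph $M$.
\end{itemize}
\end{theorem}

The last item is missing from \cite[Theorem~1.2]{Lo26}, and $M$ belongs to none of the other classes. Thus the statement given there fails for $M$, and Theorem~\ref{thm:main} shows that it holds for every other graph.

We rely on two earlier results, both of which also underlie Lo's proof: the theorem of Maharry and Slilaty, and Archdeacon's list of obstructions for the projective plane in its $3$-connected form. The idea of starting from the four obstructions $D_{17}$, $E_{20}$, $E_{22}$ and $F_4$ is Lo's~\cite{Lo25}, as is the family of oloidal graphs. His proof finds a spanning copy of $D_{17}$ or a spanning subdivision of $E_{20}$ or $F_4$, using the machinery of Johnson and Thomas~\cite{JT}. It then examines the subdivisions segment by segment against more than forty auxiliary graphs. For the converse it appeals to direct checks, for which a computer is recommended.

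We instead reduce all four obstructions to the most symmetric one, $D_{17}=K_4\,\square\,K_2$. We then shrink its two $K_4$ minors to subgraphs, and read off the classification from a digraph on four vertices. The converse follows from the observation that the graphs in question have four apex vertices. No lemma of \cite{Lo25,Lo26} is used, and no splitter theorem.

\subsection*{Organization of the paper}
Section~\ref{sec:def} sets up notation, and Section~\ref{sec:tools} contains two lemmas on enlarging a minor. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:app} records how $M$ affects the applications in~\cite{Lo26}.

\section{Definitions and notation}\label{sec:def}

Graphs are finite and, apart from patch graphs, simple. We identify a vertex with its singleton and a path with its vertex set. The subpath of a path $P$ from $u$ to $v$ is $P[u,v]$.

A set of vertices is \emph{connected} if it is non-empty and induces a connected subgraph. Two disjoint sets are \emph{adjacent} if some edge joins them. The \emph{neighbors} of a set are the vertices outside it that are adjacent to it. Two facts are used throughout.
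\begin{itemize}
\item In a $4$-connected graph, a non-empty set that omits at least four vertices has at least four neighbors.
\item A connected set with two given disjoint connected subsets can be \emph{divided}, that is, partitioned into two connected parts, one containing each subset. The two parts are adjacent.
\end{itemize}

A \emph{model} of $H$ in $G$ assigns disjoint connected \emph{branch sets} $\mu(v)\subseteq V(G)$ to the vertices $v$ of $H$, so that adjacent vertices receive adjacent sets. It exists if and only if $H$ is a minor of $G$. It is \emph{spanning} if the branch sets cover $V(G)$, which can always be arranged when $G$ is connected.

We display a model of $K_{3,4}$ as
\[
\K{X_1,X_2,X_3}{Y_1,Y_2,Y_3,Y_4},
\]
where every $X_i$ is adjacent to every $Y_j$. Inside such brackets, juxtaposition denotes union.

\section{Enlarging a minor}\label{sec:tools}

A \emph{$\Delta Y$-exchange} deletes the edges of a triangle and adds a new vertex adjacent to its three vertices. The first lemma is folklore.

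\begin{lemma}\label{lem:DY}
If a connected graph has a $K_{3,4}$ minor, then so does every graph obtained from it by a $\Delta Y$-exchange.
\end{lemma}

\begin{proof}
In a spanning model, two vertices of the triangle lie in branch sets on the same side of $K_{3,4}$. If they lie in the same branch set, add the new vertex to that set. Otherwise add it to the branch set of the third vertex.
\end{proof}

The second lemma supplies a fourth edge at a vertex of degree three. It is an elementary relative of the connectivity-repairing arguments in~\cite{DI,JT}.

\begin{lemma}\label{lem:cubic}
Let $\mu$ be a spanning model of $H$ in a $4$-connected graph $G$, where $|V(H)|\ge5$. Let $x$ be a vertex of degree three in $H$ whose neighbors are pairwise non-adjacent. Then one of the following holds.
\begin{enumerate}
\item[(i)] For some non-neighbor $w\ne x$ of $x$, there is a spanning model $\mu'$ of $H+xw$ in $G$ such that $\mu'(v)\supseteq\mu(v)$ whenever $v$ is not a neighbor of $x$.
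\item[(ii)] $G$ has a minor obtained from $H$ as follows. A neighbor $y$ of $x$ is replaced by two adjacent vertices, both adjacent to $x$, and the other neighbors of $y$ are shared out between them, at least two to each.
\end{enumerate}
In particular, \textup{(i)} holds if the neighbors of $x$ have degree at most four.
\end{lemma}

\begin{proof}
Consider the spanning models $\nu$ of $H$ with $\nu(v)\supseteq\mu(v)$ whenever $v$ is not a neighbor of $x$, and choose one with $\nu(x)$ maximal. If $\nu(x)$ is adjacent to the branch set of a non-neighbor of $x$, then (i) holds. Otherwise two neighbors of $\nu(x)$ lie in $\nu(y)$ for a single neighbor $y$ of $x$.

Divide $\nu(y)$ into parts $Z,Z'$, both adjacent to $\nu(x)$. Assign each neighbor of $y$ other than $x$ to a part adjacent to its branch set, and let $Z$ be the part that receives fewer (either part, in case of a tie). If $Z$ receives none, moving it into $\nu(x)$ contradicts maximality. If it receives exactly one vertex $w$, then $w$ is not adjacent to $x$, and moving $Z$ into $\nu(w)$ gives (i). If it receives at least two, then (ii) holds.
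\end{proof}

\section{$4$-connected graphs with no $K_{3,4}$ minor}\label{sec:main}

We recall the projective-planar case in Section~\ref{sec:pp}, settle the remaining case in Section~\ref{sec:npp}, and combine the two in Section~\ref{sec:proof}.

\subsection{The projective-planar case}\label{sec:pp}

A \emph{patch graph} is built in the projective plane from two vertices joined by four parallel edges, by repeatedly filling a designated face of length four with one of a few fixed pieces. A \emph{reduced patch graph} arises from a patch graph by deleting certain marked vertices, all of degree at most three. The pieces are drawn in \cite{MS} and \cite[Section~4.1]{Lo26}; their shape plays no role here.

\begin{theorem}[\cite{MS}]\label{thm:MS}
No patch graph has a $K_{3,4}$ minor. Every $4$-connected, non-planar, projective-planar graph with no $K_{3,4}$ minor is $K_6$ or a subgraph of a patch graph.
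\end{theorem}

\subsection{The non-projective-planar case}\label{sec:npp}

\subsubsection{Four Archdeacon graphs and oloidal graphs}\label{sec:olo}

We use the following graphs, named as in~\cite{GHW}.
\begin{itemize}
\item $D_{17}$ consists of cliques $\{a_1,\dots,a_4\}$ and $\{b_1,\dots,b_4\}$ and the four edges $a_ib_i$.
\item $E_{20}$ arises from $D_{17}$ by a $\Delta Y$-exchange on $a_1a_2a_3$, with new vertex $c$.
\item $F_4$ arises from $E_{20}$ by a $\Delta Y$-exchange on $b_2b_3b_4$, with new vertex $d$.
\item $E_{22}$ has vertices $x_1,\dots,x_4,y_1,\dots,y_4,z$, and edges $zy_j$ for all $j$ and $x_iy_j$ for all $i\ne j$.
\end{itemize}

The next theorem rests on Archdeacon's list~\cite{Arch} of the $35$ minor-minimal non-projective-planar graphs. It is due to Robertson, Seymour and Thomas, and a proof appears in~\cite{DI}.

\begin{theorem}[\cite{Arch,DI}]\label{thm:Arch}
Every $3$-connected non-projective-planar graph has a minor among the $23$ members of Archdeacon's list that are $3$-connected.
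\end{theorem}

These $23$ graphs, drawn in \cite[Section~6.5]{MT}, are:
\begin{itemize}
\item $D_{17}$, $E_{20}$, $F_4$ and $E_{22}$;
\item $K_{3,5}$, $K_{4,4}-e$, $K_7-C_4$ and $K_{1,2,2,2}$, each of which has a $K_{3,4}$ subgraph;
\item the seven graphs of Table~\ref{tab:list};
\item eight graphs obtained by $\Delta Y$-exchanges: five from $K_{1,2,2,2}$, one from the second graph of the table, and two from the fourth.
\end{itemize}
By Lemma~\ref{lem:DY}, all but the first four have a $K_{3,4}$ minor.

\begin{table}[ht]
\centering
\caption{Seven graphs from Archdeacon's list. Each digit or letter is a vertex, $K(S)$ is a clique on $S$, and $S{*}T$ denotes all edges between $S$ and $T$.}\label{tab:list}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
Edges & Model of $K_{3,4}$\\ \hline
$K(12xz),\ K(34yu),\ x{*}34,\ y{*}12,\ z{*}u$ & $\K{x,y,zu}{1,2,3,4}$\\
$xy{*}1234z,\ K(34z),\ u{*}12z$ & $\K{x,y,zu}{1,2,3,4}$\\
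$12{*}xyz,\ 34{*}xyu,\ v{*}yzu,\ w{*}xzu$ & $\K{x,y,zvu}{1,2,3,4}$\\
$xy{*}123,\ K(4uvz),\ z{*}12,\ u{*}3,\ x{*}4,\ y{*}v$ & $\K{x,y,zu}{1,2,3,4v}$\\
$12{*}xyz,\ K(34uv),\ z{*}34,\ x{*}u,\ y{*}v$ & $\K{xu,yv,z}{1,2,3,4}$\\
$12{*}xyz,\ 34{*}xuv,\ y{*}uv,\ z{*}v$ & $\K{x,yu,zv}{1,2,3,4}$\\
$12{*}xyz,\ 34{*}uvw,\ x{*}u,\ y{*}v,\ z{*}w$ & $\K{xu,yv,zw}{1,2,3,4}$
\end{tabular}
\end{table}

We now describe the oloidal graphs in a form suited to our proof. Fix four vertices $p,q,r,s$, called \emph{poles}.
\begin{itemize}
\item A \emph{spine on $(pq,rs)$} is a path with at least two vertices, all adjacent to $p$ and $q$, with one end adjacent to $r$ and the other to $s$.
\item A \emph{cap at} a pole is a triangle whose vertices are all adjacent to that pole and are joined to the other three poles by a perfect matching.
\end{itemize}
A graph of type D, E or F consists of the poles, two disjoint \emph{pieces}, and some edges between poles, as follows.
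\[
\begin{array}{clll}
\text{Type}&\text{Pieces}&\text{Required edges}&\text{Optional edges}\\ \hline
\mathrm D&\text{spines on $(pq,rs)$ and on $(rs,pq)$}&pq,\ rs&pr,\ ps,\ qr,\ qs\\
\mathrm E&\text{a spine on $(pq,rs)$, a cap at $r$}&pq,\ rs,\ ps&pr,\ qr,\ qs\\
\mathrm F&\text{caps at $p$ and at $q$}&pr,\ ps,\ qr,\ qs&pq
\end{array}
\]
Let $M':=D_{17}+\{a_1b_4,a_2b_4,a_3b_4\}$. This graph arises from $M$ by contracting one of the four independent edges. A graph is \emph{oloidal} if it is of type D, E or F, or is isomorphic to $M'$.

This is the class defined in~\cite{Lo26}. Without their optional edges, the three types are the graphs $\mathfrak D_{k,l}$, $\mathfrak E_k$ and $\mathfrak F$ of that paper, with $(p,q,r,s)$ equal to
\[
(\delta^1_1,\delta^1_3,\delta^2_2,\delta^2_4),\qquad(\varepsilon^1_1,\varepsilon^1_3,\varepsilon^3_2,\varepsilon^2),\qquad(\varphi^1_3,\varphi^2_3,\varphi^1_1,\varphi^2_1),
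\]
respectively. That paper also lists $\mathfrak D_{0,l}+S$ for $l\in\{0,1\}$ and $S\subseteq\{\delta^1_1\delta^2_2,\delta^1_1\delta^2_3,\delta^1_1\delta^2_4\}$. This graph is $M'$ if $l=0$ and $|S|=3$, is of type E if $l=1$ and $\delta^1_1\delta^2_3\in S$, and is of type D otherwise.

No vertex of a spine or a cap lies in a $K_5$ subgraph, so graphs of the three types contain no $K_5$ subgraph. As $M'$ has only eight vertices, $M$ is not oloidal.

\begin{proposition}\label{pro:conv}
The oloidal graphs and $M$ are $4$-connected and non-projective-planar, and have no $K_{3,4}$ minor.
\end{proposition}

\begin{proof}
Each of these graphs has two disjoint $4$-cliques $A,B$, joined by four disjoint paths that cover all vertices, such that every internal vertex of a path has two neighbors in $A\cup B$ off that path. Indeed, a spine on $(pq,rs)$ provides the clique formed by $p$, $q$ and one of its edges, and a cap forms a clique with its pole. For $M$, omit a matched vertex from the $K_5$. In particular each graph has a $D_{17}$ minor, and so is not projective-planar.

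If at most three vertices are deleted, one of the paths survives, so the remaining vertices of $A\cup B$ lie in one component. Any other component would contain a maximal surviving subpath. Its two neighbors on its path and two neighbors in $A\cup B$ off the path would all have been deleted. Hence the graph is $4$-connected.

Since $M'$ is a minor of $M$, it remains to exclude a model $\K{X_1,X_2,X_3}{Y_1,\dots,Y_4}$ in $M$ and in the three types. In $M$, take the four matched vertices of the $K_5$ as poles. Its pieces are the fifth vertex and the $K_4$.

When any pole is deleted, each piece can be drawn inside a triangle on the other three poles. Drawing one piece inside and one outside shows that the remaining graph is planar, so it has no $K_{3,3}$ minor. Therefore every pole lies in some $X_i$, and every $Y_j$ lies within a piece. A connected subset of a piece is adjacent to at most three of the $Y_j$, so every $X_i$ contains a pole. Thus one $X_i$ contains a pair $\pi$ of poles, and the other two contain one pole each.

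In $M$, the $K_4$ contains at least three of the $Y_j$, and so meets at most one $X_i$. Any other $X_i$ has at most two neighbors in the $K_4$, a contradiction. For the three types we make two observations.

\emph{A spine on $(pq,rs)$ contains at most two of the $Y_j$, and two only if $\pi=\{r,s\}$.} Some $X_i$ contains neither $p$ nor $q$, and so can enter the spine only at its ends. It is adjacent to at most one $Y_j$ in the spine for each of $r,s$ that it contains.

\emph{A cap at $r$ contains at most two of the $Y_j$, and two only if $r\notin\pi$.} If it contained three, each would be adjacent to only two of the $X_i$. If it contains two, then it meets at most one $X_i$, so some $X_i$ avoids both $r$ and the cap. Being adjacent to two sets in the cap, this $X_i$ contains two poles.

So each piece contains exactly two of the $Y_j$. In types D and E the resulting conditions on $\pi$ are incompatible. In type F they give $\pi=\{r,s\}$. But $r$ and $s$ are non-adjacent, so the branch set containing them uses two vertices of one cap. That cap then contains at most one $Y_j$, a contradiction.
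\end{proof}

The rest of Section~\ref{sec:npp} proves the converse.

\begin{theorem}\label{thm:npp}
Every $4$-connected non-projective-planar graph with no $K_{3,4}$ minor is oloidal or isomorphic to $M$.
\end{theorem}

Until the end of Section~\ref{sec:npp}, $G$ denotes a $4$-connected non-projective-planar graph with no $K_{3,4}$ minor.

\subsubsection{Containing a minor of $D_{17}$}

The following configuration also appears in~\cite{Lo26}.

\begin{lemma}\label{lem:arcs}
If $j\notin\{i,k\}$, then $D_{17}+\{a_ib_j,a_jb_k\}$ has a $K_{3,4}$ minor.
\end{lemma}

\begin{proof}
By symmetry, $(i,j,k)$ is $(1,2,3)$ or $(1,2,1)$. The respective models are
\[
\K{a_1,b_3,a_4b_4}{a_2,a_3,b_1,b_2},\qquad \K{a_1,a_2,b_4}{a_3b_3,a_4,b_1,b_2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{pro:D17}
$G$ has a $D_{17}$ minor.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:Arch} and the discussion after it, we may assume that $G$ has a minor of $E_{22}$, $F_4$ or $E_{20}$.

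\step{Case 1.} $G$ has an $E_{22}$ minor.

Adding any of the following edge sets to $E_{22}$ creates a $K_{3,4}$ minor:
\[
\begin{array}{ll}
\{x_1y_1\}:&\K{y_1,y_2,y_3x_2y_4}{z,x_1,x_3,x_4},\\
\{x_1x_2,x_3x_4\}:&\K{z,x_1x_2,x_3x_4}{y_1,y_2,y_3,y_4},\\
\{x_1x_3,x_1x_4\}:&\K{x_1,y_1x_2,y_2z}{x_3,x_4,y_3,y_4},\\
\{zx_3,zx_4\}:&\K{z,y_1x_2,y_2x_1}{x_3,x_4,y_3,y_4}.
\end{array}
\]
As long as some $x_i$ has degree three, add an edge at it by Lemma~\ref{lem:cubic}. By the first line, the new edge has the form $x_ix_j$ or $x_iz$. So the $y_j$ keep degree four, and the lemma remains applicable. In the end the new edges cover all four $x_i$, so two of them have the same form. This contradicts one of the other three lines. Hence this case does not occur.

\step{Case 2.} $G$ has an $F_4$ minor.

By Lemma~\ref{lem:cubic} and symmetry, $G$ has a minor $F_4+a_1w$ with $w\in\{b_4,d,b_2,a_2\}$. The models
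\[
\K{a_1,a_2b_2,a_3b_3}{c,a_4,b_1,b_4d},\qquad\K{b_2,ca_3b_3,a_4b_4}{a_1,a_2,b_1,d}
\]
exclude $w\in\{b_4,d\}$ and $w=b_2$, respectively. So $w=a_2$, and contracting $ca_3$ gives a copy of $E_{20}$. We pass to Case~3.

\step{Case 3.} $G$ has an $E_{20}$ minor.

An edge between two of $a_1,a_2,a_3$ yields $D_{17}$, on contracting $c$ into the third. An edge from one of them to $b_4$ is impossible, since $E_{20}+a_1b_4$ contains $\K{a_1,a_2b_2,a_3b_3}{c,a_4,b_1,b_4}$. By Lemma~\ref{lem:cubic} at $a_1$ and symmetry, we may therefore assume that $G$ has a minor $E_{20}+a_1b_2$.

Apply Lemma~\ref{lem:cubic} to this graph at $a_2$. The edges $a_2b_1$ and $a_2b_3$ are excluded by Lemmas~\ref{lem:arcs} and~\ref{lem:DY}, so outcome (i) yields $D_{17}$.

In outcome (ii) we have $y=b_2$. Then $G$ has a minor obtained from $E_{20}$ by subdividing an edge $b_2b_k$ with a vertex $v$ and adding $va_1$ and $va_2$. If $k=4$, contracting $vb_4$ produces the excluded edge $a_1b_4$. For $k=3$ and $k=1$ we have, respectively,
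\[
\K{a_1,a_2,a_3b_3}{c,a_4,v,b_1b_2},\qquad\K{v,ca_3b_3,a_4b_4}{a_1,a_2,b_1,b_2}.\qedhere
\]
\end{proof}

\subsubsection{Containing two disjoint copies of $K_4$}

A \emph{frame} is a spanning model of $D_{17}$ in $G$. We write $A_i$ and $B_i$ for the branch sets of $a_i$ and $b_i$, and call $A=\bigcup_i A_i$ and $B=\bigcup_i B_i$ the \emph{sides} of the frame. A side is \emph{minimal} if it properly contains no side of any frame. We shall show that a minimal side has only four vertices.

Let $N$ be obtained from $D_{17}$ by subdividing $a_1a_2$ and joining the new vertex to $b_1$.

\begin{lemma}\label{lem:N}
$G$ has no $N$ minor.
\end{lemma}

\begin{proof}
Say that a set \emph{links} $R$ to $R'$ if it is connected and adjacent to both, or if it is empty and $R$ is adjacent to $R'$. Suppose that $G$ has an $N$ minor. Then $V(G)$ is a disjoint union of sets $A_1,\dots,A_4,B_1,\dots,B_4,W_1,W_2$ with the following properties (take $W_2=\emptyset$):
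\begin{itemize}
\item the $A_i$ and $B_i$ form a model of $D_{17}-\{a_1a_2,a_1b_1\}$;
\item $W:=W_1\cup W_2$ is connected, and $W_1$ is adjacent to $A_2$;
\item each of $W_1,W_2$ links $A_1$ to $B_1$.
\end{itemize}
Choose these sets with $W$ maximal. The indices $3$ and $4$ play the same role. Each of the following would be a model of $K_{3,4}$ under the stated condition:
\[
\begin{array}{lll}
\text{(a)}&\K{W,A_3B_3,A_4B_4}{A_1,A_2,B_1,B_2}&\text{$W$ is adjacent to $A_1,B_1,B_2$;}\\
\text{(b)}&\K{B_3,A_1W_2B_1,A_2A_4}{W_1,A_3,B_2,B_4}&\text{$W_1$ links $A_1$ to $B_3$, $W_2$ links $A_1$ to $B_1$;}\\
\text{(c)}&\K{A_2W_1,B_3,A_4B_4}{A_1W_2,A_3,B_1,B_2}&\text{$W_1$ links $A_1$ to $B_1$, $W_2$ links $A_1$ to $B_3$;}\\
\text{(d)}&\K{B_1,A_3B_3,A_2A_4}{W_1,A_1W_2,B_2,B_4}&\text{$W_1$ is adjacent to $A_3$;}\\
\text{(e)}&\K{B_1,A_1A_4B_4,A_2A_3}{W_1,W_2,B_2,B_3}&\text{$W_2$ is adjacent to $A_3$.}
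\end{array}
\]
Models (a)--(c) do not otherwise use the third property, and (e) does not use the adjacency of $A_1$ and $A_3$.

It follows that all neighbors of $W$ lie in $A_1\cup A_2\cup B_1$. So two of them lie in the same set $R\in\{A_1,A_2,B_1\}$. Divide $R$ into parts $Z,Z'$, both adjacent to $W$. The first property requires $R$ to be adjacent to at most three other branch sets. Assign each of these to a part adjacent to it, and name the parts so that $Z$ receives no more than $Z'$. Then $Z$ receives at most one. Whenever a part is moved below, the other part takes the place of $R$.

Suppose that $R=A_2$. If $Z$ receives nothing, move it into a set $W_k$ adjacent to it. Otherwise move it into the set it receives. The three properties persist, after interchanging $W_1$ and $W_2$ if necessary. But either $W$ has grown, or it is now adjacent to $A_3$, $A_4$ or $B_2$. Both are impossible.

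Hence $\{R,R'\}=\{A_1,B_1\}$ for a suitable $R'$. Each of $W_1,W_2$ links $R'$ to one of $Z,Z'$, and each of $Z,Z'$ is linked to $R'$ by one of $W_1,W_2$. Consequently one of $W_1,W_2$ links $R'$ to $Z$ while the other links $R'$ to $Z'$. There are three possibilities.
\begin{itemize}
\item $Z$ receives nothing. Moving $Z$ into the former set contradicts the maximality of $W$.
\item $R=B_1$ and $Z$ receives $B_j$. Moving $Z$ into $B_j$ gives (a) if $j=2$, and (b) or (c) otherwise.
\item $R=A_1$ and each part receives one of $A_3,A_4$. By symmetry, $W_2$ links $B_1$ to the part that receives $A_3$. Moving this part into $W_2$ gives (e).\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:bdry}
If the side $A$ of a frame is minimal, then each $A_i$ has exactly one vertex with a neighbor in $B$.
\end{lemma}

\begin{proof}
Suppose that $A_1$ has two such vertices. Divide $A_1$ into a part $Z$ adjacent to $B_1$ and a part $Z'$ adjacent to some $B_j$. If one part were adjacent to all of $A_2,A_3,A_4$, we could move the other into $B_1$ or $B_j$, contrary to minimality. So one part is adjacent to two of these sets, and the other part to the third.

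Thus $Z,Z',A_2,A_3,A_4$ form a model of the graph obtained from a clique $\{t_1,\dots,t_4\}$ by subdividing $t_1t_2$ with a vertex $t_0$. Contract these five sets and the $B_i$. We can give each vertex $t$ of this graph a neighbor $\beta(t)\in\{b_1,\dots,b_4\}$ so that every $b_i$ is used. Exactly one pair $\{m,n\}$ then satisfies $\beta(m)=\beta(n)$.

By Lemma~\ref{lem:N}, this pair is neither $\{t_0,t_1\}$ nor $\{t_0,t_2\}$. In all other cases the remaining three vertices form a vertex $u$ and an edge $vv'$, with both $u$ and $\{v,v'\}$ adjacent to each of $m,n$. Up to symmetry, the cases are
\[
\begin{array}{c|cccc}
\{m,n\}&\{t_1,t_2\}&\{t_3,t_4\}&\{t_0,t_3\}&\{t_1,t_3\}\\ \hline
u&t_0&t_1&t_1&t_4\\
vv'&t_3t_4&t_0t_2&t_2t_4&t_0t_2
\end{array}
\]
Now $\K{\beta(m),u\beta(u),vv'}{m,n,\beta(v),\beta(v')}$ is a model of $K_{3,4}$, a contradiction.
\end{proof}

\begin{proposition}\label{pro:K4}
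Each side of each frame contains a $4$-clique.
\end{proposition}

\begin{proof}
It suffices to show that a minimal side $A$ has four vertices. Let $\alpha_i$ be the vertex of $A_i$ given by Lemma~\ref{lem:bdry}, and suppose that $C:=A\setminus\{\alpha_1,\dots,\alpha_4\}$ is non-empty. Every component of $G[C]$ is adjacent to all four $\alpha_i$, and so is $B$. As $G$ has no $K_{3,4}$ minor, $C$ is connected.

Call the components of the graphs $G[A_i\setminus\{\alpha_i\}]$ \emph{cells}. Keeping $A$, the $\alpha_i$ and the $B_i$ fixed, choose the frame with the fewest cells. A cell \emph{misses} $A_j$ if it is neither contained in nor adjacent to $A_j$.

Every cell misses some $A_j$. Indeed, if a cell $Z\subseteq A_1$ missed none, we could move the connected set $A_1\setminus Z$ into $B_1$, contrary to minimality. On the other hand, no $A_j$ is missed by all cells, since $C$ is adjacent to $\alpha_j$. So there are at least two cells, and each is adjacent to another.

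Suppose that a cell $Z\subseteq A_1$ is adjacent to a cell in $A_2$. If $Z$ missed both $A_3$ and $A_4$, moving it into $A_2$ would reduce the number of cells. Thus every cell misses exactly one set. Since $C$ is connected, some two adjacent cells miss different sets. We may assume that these are $Z\subseteq A_1$, missing $A_3$, and $Z'\subseteq A_2$, missing $A_4$.

The sets $Z,Z',A_1\setminus Z,A_2\setminus Z',A_3,A_4$ and the $B_i$ therefore form a spanning model of the graph $H$ with the clique $\{b_1,\dots,b_4\}$, the four edges $a_ib_i$, and the edges
\[
za_1,\quad za_4,\quad zz',\quad z'a_2,\quad z'a_3,\quad a_1a_3,\quad a_3a_4,\quad a_4a_2 .
\]
The neighbors of $z$ are pairwise non-adjacent and have degree at most four. Lemma~\ref{lem:cubic} gives a spanning model of some $H+zw$ in which the branch set of each $b_i$ contains $B_i$.

If $w\in\{a_2,a_3\}$, contract $a_1b_1$, and contract $z'$ into the other one of $a_2,a_3$. This gives a frame with $z$ in the role of $a_1$, whose side is a proper subset of $A$. If $w=b_j$, contract $za_1$ and $z'a_2$. This gives a frame with a side contained in $A$, hence equal to $A$, in which one branch set violates Lemma~\ref{lem:bdry}. Both outcomes are impossible.
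\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:npp}}

By Propositions~\ref{pro:D17} and~\ref{pro:K4}, $G$ has disjoint $4$-cliques $A=\{a_1,\dots,a_4\}$ and $B=\{b_1,\dots,b_4\}$. By Menger's theorem, we may label them so that there are disjoint paths $P_1,\dots,P_4$, with $P_i$ running from $a_i$ to $b_i$. Choose the cliques and the paths so that the paths cover as many vertices as possible. Let $I_i$ be the set of internal vertices of $P_i$.

A \emph{section} divides each $P_i$ into a left subpath $A_i$ containing $a_i$ and a right subpath $B_i$ containing $b_i$. These eight sets form a model of $D_{17}$. Any two vertices of the paths, unless both lie in $A$ or both in $B$, are on opposite sides of some section.

\step{Claim 1.} \emph{For any four disjoint paths $P_1,\dots,P_4$ from $A$ to $B$, no connected set $W$ disjoint from them has two neighbors on $P_1$ and two on $P_2\cup P_3\cup P_4$.}

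Otherwise, choose a section in which $W$ is adjacent to $A_1$ and $B_1$. If the other two neighbors lie on one path, say $P_2$, we can make $W$ adjacent to $A_2$ and $B_2$ as well, and obtain
\begin{equation}\label{eq:two}
\K{W,P_3,P_4}{A_1,B_1,A_2,B_2}.
\end{equation}
If they lie on $P_2$ and $P_3$, then by the symmetry of left and right we may assume that $W$ is adjacent to $A_2$. This gives $\K{B_1,A_2,P_3}{A_1,W,P_4,B_2}$.

\step{Claim 2.} \emph{Each $P_i$ is the only path from $a_i$ to $b_i$ that avoids the other three.}

Suppose that this fails for $i=1$, and put $G_1:=G-(P_2\cup P_3\cup P_4)$. Some $2$-connected block of $G_1$ meets $P_1$ in a subpath $P_1[x,x']$ with $x$ before $x'$. The block contains two internally disjoint paths $Q_1,Q_2$ from $x$ to $x'$, where $Q_1$ has an internal vertex. Let $W$ be the component of $G_1-\{x,x'\}$ containing the interior of $Q_1$. It avoids $A_1:=P_1[a_1,x]$ and $B_1:=P_1[x',b_1]$, and it has two neighbors $y_1,y_2$ on $P_2\cup P_3\cup P_4$.

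Claim~1, applied with $P_1$ rerouted along $Q_2$, shows that $W$ contains internal vertices of $Q_2$. Divide $W$ into parts $W_1,W_2$ containing the interiors of $Q_1,Q_2$. By Claim~1 again, neither part is adjacent to both $y_1$ and $y_2$. So we may assume that $W_1$ is adjacent to $y_1$ and $W_2$ to $y_2$.

If $y_1,y_2\in A$, say $y_1=a_2$ and $y_2=a_3$, we obtain
\[
\K{B_1,a_2a_3,A_1P_4}{W_1,W_2,P_2-a_2,P_3-a_3}.
\]
The case $y_1,y_2\in B$ is symmetric. Otherwise we may divide $P_2,P_3,P_4$ so that, say, $y_1\in A_j$ and $y_2\in B_k$. Adding $W_1$ to $B_1$ and $W_2$ to $A_1$ then gives a model of $D_{17}+\{a_jb_1,a_1b_k\}$, contrary to Lemma~\ref{lem:arcs}.

\step{Claim 3.} \emph{The four paths cover $V(G)$.}

Let $C$ be a component of the uncovered part. By Claim~2 it has at most one neighbor on each path, and hence exactly one. Suppose that its set of neighbors is neither $A$ nor $B$. Then for some section and some non-empty proper subset $J$ of $\{1,2,3,4\}$, the set $C$ is adjacent to $A_i$ for $i\in J$ and to $B_j$ for $j\notin J$. These four sets are also adjacent to $\bigcup_{j\notin J}A_j$ and to $\bigcup_{i\in J}B_i$, which gives a $K_{3,4}$ minor.

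So we may assume that the set of neighbors of $C$ is $A$. The sets $a_1,a_2,a_3,C$ and $P_1-a_1$, $P_2-a_2$, $P_3-a_3$, $P_4$ form a model of $D_{17}$. It becomes a frame when all other uncovered components are added to $P_4$. By Proposition~\ref{pro:K4}, $C\cup\{a_1,a_2,a_3\}$ contains a $4$-clique $A'$. There are four disjoint paths from $A'$ to $A$, possibly trivial, and they lie in $C\cup A$. Together with the $P_i$ they form four disjoint paths from $A'$ to $B$ that cover more vertices, a contradiction.

\step{Claim 4.} \emph{For $i\ne j$, the set $I_i$ has at most one neighbor on $P_j$ and is not adjacent to $I_j$.}

Let $i=1$ and $j=2$. If the claim fails, then \eqref{eq:two} is a model of $K_{3,4}$ with $A_1=\{a_1\}$, $B_1=\{b_1\}$, and $W=I_1$ or $W=I_1\cup I_2$, for suitable $A_2,B_2$.

\smallskip
By Claim~2 the paths are induced. Since $G$ has minimum degree at least four, Claims~3 and~4 yield:
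\begin{equation}\label{eq:deg}
\text{every vertex of $I_i$ has neighbors on at least two other paths, all of them in $A\cup B$.}
\end{equation}
Define a digraph on $\{1,2,3,4\}$ as follows. For $i\neq j$, an edge $uv$ with $u\in P_i-b_i$ and $v\in P_j-a_j$ \emph{gives the arc} $i\to j$. Every edge of $G$ outside the two cliques and the four paths gives an arc.

\step{Claim 5.} \emph{If $uv$ gives $i\to j$ and $u'v'$ gives $j\to k$, then $v,u'\in I_j$, and $v$ comes no later than $u'$ on $P_j$.}

As $v\ne a_j$ and $u'\ne b_j$, it suffices to rule out that $u'$ comes strictly before $v$. Suppose it does. If $k=i$, then $u$ comes strictly before $v'$, for otherwise both lie in $I_i$, which would then have two neighbors on $P_j$. So in every case some section puts $u,u'$ on the left and $v,v'$ on the right. This contradicts Lemma~\ref{lem:arcs}.

\smallskip
Call an index \emph{mixed} if it has both an incoming and an outgoing arc. If $j$ is mixed, then by Claim~5 every edge giving an arc at $j$ has an end in $I_j$. By Claim~4, no other $I_i$ has a neighbor on $P_j$, and no arc joins two mixed indices.

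Interchanging $A$ and $B$ reverses all arcs. If no index is mixed, then either at most two indices are tails of arcs and at most two are heads, or three indices are of the same kind. Up to symmetry, there are therefore three cases.

\step{Case 1.} All arcs go from $\{1,2\}$ to $\{3,4\}$.

By \eqref{eq:deg}, all vertices of $I_3\cup I_4$ are adjacent to $a_1$ and $a_2$, and all vertices of $I_1\cup I_2$ are adjacent to $b_3$ and $b_4$. So $G$ is of type D, with $(p,q,r,s)=(a_1,a_2,b_3,b_4)$.

\step{Case 2.} The arcs are $1\to4$, $2\to4$ and $3\to4$.

By \eqref{eq:deg}, $I_1=I_2=I_3=\emptyset$. If $I_4=\emptyset$, then $G=M'$. Otherwise let $v$ be the first vertex of $I_4$. We may assume that $v$ is adjacent to $a_1$ and $a_2$. No later vertex of $I_4$ is adjacent to $a_3$, since otherwise we have
\[
\K{a_1b_1,a_2b_2,a_3(I_4-v)}{a_4,v,b_3,b_4}.
\]
If $v$ is not adjacent to $a_3$ either, then all vertices of $I_4$ are adjacent to $a_1$ and $a_2$, and the arc $3\to4$ is given by $a_3b_4$. So $G$ is of type E, with $(p,q,r,s)=(a_1,a_2,b_4,a_3)$.

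If $v$ is adjacent to $a_3$, then by symmetry no later vertex of $I_4$ is adjacent to any of $a_1,a_2,a_3$, so $I_4=\{v\}$. An edge $a_1b_4$ would give $\K{a_1,a_2b_2,a_3b_3}{a_4,v,b_1,b_4}$, and the edges $a_2b_4$ and $a_3b_4$ are excluded in the same way. Hence $G$ is isomorphic to $M$.

\step{Case 3.} The index $4$ is mixed.

By Claim~4, we may assume that $I_4$ is adjacent to $a_1$ and $b_2$. Then $1$ has no incoming arc and $2$ has no outgoing arc.

\step{Case 3.1.} The index $3$ is also mixed.

The arcs are $1\to3\to2$, $1\to4\to2$ and possibly $1\to2$. By \eqref{eq:deg}, $I_1=I_2=\emptyset$, and all vertices of $I_3\cup I_4$ are adjacent to $a_1$ and $b_2$. By Claim~5, $I_3$ and $I_4$ are single vertices. So $G$ is of type F, with $(p,q,r,s)=(a_1,b_2,I_3,I_4)$.

\step{Case 3.2.} The index $3$ is not mixed.

By symmetry, $3$ has no incoming arc. By \eqref{eq:deg}, $I_1=I_3=\emptyset$, all vertices of $I_2$ are adjacent to $a_1$ and $a_3$, and every vertex of $I_4$ is adjacent to at least two of $a_1,a_3,b_2$. By Claim~5, only the last vertex $u$ of $I_4$ is adjacent to $b_2$. So all earlier ones are adjacent to both $a_1$ and $a_3$. We may assume that $u$ is adjacent to $a_1$. Then $G$ is of type E, with $(p,q,r,s)=(a_1,a_3,b_2,u)$, spine $I_2\cup\{a_2,a_4\}\cup(I_4-u)$ and cap $b_1b_3b_4$. \qed

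\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Planar graphs and $K_6$ have no $K_{3,4}$ minor. The other listed graphs are covered by Theorem~\ref{thm:MS} and Proposition~\ref{pro:conv}.

Conversely, let $G$ be $4$-connected and non-planar, with no $K_{3,4}$ minor. If $G$ is not projective-planar, Theorem~\ref{thm:npp} applies. Otherwise, by Theorem~\ref{thm:MS}, $G$ is $K_6$ or a subgraph of a patch graph. In the latter case $G$ contains no vertex of degree at most three in the patch graph, and so it is a subgraph of the corresponding reduced patch graph. \qed

\section{Applications}\label{sec:app}

Three consequences of the structure theorem are drawn in \cite[Theorems~1.3--1.5]{Lo26}. The first concerns graphs of minimum degree at least five, and the second concerns hamiltonian-connectedness. Their derivations are unaffected by $M$, which has a vertex of degree four and a spanning subgraph of type D. The third asserts that all $4$-connected graphs with no $K_{3,4}$ minor are toroidal. Here $M$ must be excepted.

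\begin{proposition}
The graph $M$ does not embed in the torus.
\end{proposition}

\begin{proof}
Suppose it does. Since $K_5$ is non-planar, every face of the induced embedding of $K_5$ is an open disc. The $K_4$ lies in one such face, together with the interiors of the four independent edges. Collapsing the complement of this face to a point gives an embedding of $K_5$ in the sphere, which is impossible.
\end{proof}

\end{document}
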